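\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{para}[lem]{}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\vf}{\varphi}
\newcommand{\gdim}{\mathrm{G\text{-}dim}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rhom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\HH}{\mathrm H}
\newcommand{\U}{\mathcal U}

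\begin{document}

\title[Endomorphisms of finite G-dimension]{Endomorphisms of finite G-dimension.
The non-contracting case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the endomorphisms of a complete local ring that have an iterate of finite
G-dimension, with no hypothesis of contraction. They are those for which the dualizing
complex, after a flat extension whose closed fibre is a field, is extended from the
completed direct limit of the endomorphism. As applications, we bound the codimension of
every component of the non-Gorenstein locus, and we show that an endomorphism of finite
G-dimension of a complete domain with an isolated non-Gorenstein point is an automorphism,
provided it is bijective on the residue field.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this article is to determine what it means for an arbitrary local
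endomorphism $\vf$ of a Noetherian local ring $(R,\m,k)$ to have an iterate of finite
G-dimension.

The answer is known when $\vf$ is \emph{contracting}, that is, when
$\vf^n(\m)\subseteq\m^2$ for some $n$. Iyengar and Sather-Wagstaff~\cite[(6.6)]{ISW} proved
that in this case $\gdim(\vf^n)$ is finite for some $n\geq1$ if and only if $R$ is
Gorenstein. For a module-finite Frobenius map this is due to Takahashi and
Yoshino~\cite{TY}. Related criteria were found by Avramov, Iyengar, and Miller~\cite{AIM},
Rahmati~\cite{Ra}, Nasseh and Sather-Wagstaff~\cite{NS1}, Falahola and Marley~\cite{FM},
and Dirnfeld~\cite{Di}, again for contracting maps.

Without contraction the conclusion has to change, since the identity map of any ring has
finite G-dimension. The failure of contraction is measured by the \emph{stable rank}
\[
r(\vf)=\min_{n\geq1}\ \rank_k\frac{\vf^n(\m)R+\m^2}{\m^2},
\]
and more finely by the \emph{limit ring} $A$ of $\vf$, which is the completion of the
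direct limit of $R\xrightarrow{\vf}R\xrightarrow{\vf}\cdots$. This is a Noetherian local
ring of embedding dimension $r(\vf)$, so it is a field exactly when $\vf$ is contracting.
In Section~\ref{sec:limit} we construct local homomorphisms
\[
R\xrightarrow{\ \pi\ }A\xrightarrow{\ \iota\ }R^\natural\xleftarrow{\ \delta\ }R,
\]
where $\delta$ is flat and its closed fibre is a field. The main result, contained in
Theorem~\ref{thm:main}, says that the failure of $R$ to be Gorenstein must come entirely
from $A$.

\medskip
\noindent\textbf{Theorem A.}
\textit{Let $\vf$ be a local endomorphism of a complete local ring $R$, with limit ring
$A$. The following conditions are equivalent.
\begin{enumerate}[{\quad\rm(a)}]
\item Some iterate $\vf^n$, with $n\geq 1$, has finite G-dimension.
\item There is a semidualizing complex $E$ over $A$ such that $R^\natural\lotimes_AE$ is a
dualizing complex for $R^\natural$.
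\end{enumerate}
When they hold, the homomorphism $\pi\colon R\to A$ has finite G-dimension.}
\medskip

If $A$ is a field, (b) says that $R$ is Gorenstein, and one recovers the theorem of Iyengar
and Sather-Wagstaff. Every semidualizing module over a complete Cohen--Macaulay ring occurs
as $E$; see Example~\ref{ex:all}. The next theorem lists consequences for the ring $R$. It
is proved in Section~\ref{sec:locus}.

\medskip
\noindent\textbf{Theorem B.}
\textit{Assume that the conditions of Theorem A hold.
\begin{enumerate}[{\quad\rm(1)}]
\item The Bass numbers satisfy $\mu^{\depth R+i}(R)\leq\mu^{\depth A+i}(A)$ for all $i$.
Hence $R$ is Gorenstein if $A$ is, for instance if $r(\vf)\leq1$.
\item Each prime $\p$ that is minimal in the non-Gorenstein locus of $R$ satisfies
\[\height\p\leq\dim A<r(\vf).\]
\item If $R$ is a domain, its non-Gorenstein locus is $\{\m\}$, and $\vf$ induces a
bijection on $k$, then $\vf$ is an automorphism.
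\end{enumerate}}
\medskip

In Theorem A one may test finiteness on any nonzero finite module of finite projective
dimension in place of $R$. For arbitrary modules we prove the following statement, which is
part of Theorem~\ref{thm:test}.

\medskip
\noindent\textbf{Theorem C.}
\textit{Let $\vf$ be a local endomorphism of $R$ whose limit ring is a complete
intersection. If some nonzero finite $R$-module has finite G-dimension over $\vf^n$ for
infinitely many $n$, then $R$ is Gorenstein.}
\medskip

The last step of its proof quotes the recent theorem~\cite{Bass} on the growth of Bass
numbers. Example~\ref{ex:test} shows that ``complete intersection'' cannot be weakened to
``Gorenstein'', in contrast with Theorem B(1).

The two constructions we use are not new. The direct limit is the inversive closure of
difference algebra~\cite{Co}. The ring $R^\natural$ is the catapower of
Schoutens~\cite{Sc}, who also uses ultraproducts of Frobenius maps. Our contribution is to
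observe that the ultralimit of the iterates of $\vf$ factors through $A$, and that
semidualizing complexes descend along the resulting map $\iota$. This replaces the argument
with minimal resolutions in \cite[(6.4)]{ISW}, which needs contraction.

The results are confined to endomorphisms. They do not settle the larger problems about
base change of dualizing complexes, such as the composition question of Avramov and
Foxby~\cite[(4.8)]{AF} or the commutative Tachikawa conjecture~\cite{ABS}.

\section{Background}\label{sec:back}

Local rings are commutative and, unless the contrary is stated, Noetherian. Complexes are
indexed homologically. A complex $X$ is \emph{homologically finite} if $\HH(X)$ is a
finitely generated module. As in \cite{ISW}, a complex with a finite homological dimension
is understood to have nonzero homology.

\begin{para}\label{para:minimal}
For a ring homomorphism $\theta\colon R\to S$ we set $\theta^*X=S\lotimes_RX$.

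Let $R$ be local and $X$ a homologically finite complex. It has a minimal free resolution
$F$, unique up to isomorphism of complexes. Its Poincar\'e and Bass series are
\[
P^R_X(t)=\sum_i\rank(F_i)\,t^i\qquad\text{and}\qquad
I^X_R(t)=\sum_i\rank_k\Ext^i_R(k,X)\,t^i .
\]
We write $I_R(t)=I_R^R(t)=\sum_i\mu^i(R)t^i$. If $\theta$ is local, then $\theta^*X$ is
represented by the minimal complex obtained by applying $\theta$ to the matrices of $F$.
Thus $\theta^*$ preserves Poincar\'e series.
\end{para}

\begin{para}\label{para:sd}
A homologically finite complex $C$ is \emph{semidualizing} if the homothety
$R\to\rhom_R(C,C)$ is an isomorphism. It is \emph{dualizing} if moreover it has finite
injective dimension. Both properties localize. A complete local ring has a dualizing
complex $D$, unique up to shift, and we normalize it by $\inf D=0$. We use the following
facts; for (1)--(3) see \cite{AF} and \cite{Ch}.
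\begin{enumerate}[{\quad\rm(1)}]
\item If $C$ is semidualizing, then $I_R(t)=P^R_C(t)I^C_R(t)$. Furthermore, $C$ is
dualizing if and only if $I^C_R(t)$ is a power of $t$. In particular
$I_R(t)=t^{\depth R}P^R_D(t)$, and $R$ is Gorenstein if and only if the Poincar\'e series
of a dualizing complex is a power of $t$.
\item Let $\theta$ be a flat local homomorphism. Then $C$ is semidualizing if and only if
$\theta^*C$ is. If the closed fibre is a field and $C$ is dualizing, then so is
$\theta^*C$.
\item A homologically finite complex has finite injective dimension if and only if it is
isomorphic to $D\lotimes_RP$, with $P$ homologically finite of finite projective dimension.
\item A local ring has only finitely many semidualizing complexes, up to shift and
isomorphism. This is the main theorem of Nasseh and Sather-Wagstaff~\cite{NS2}.
\end{enumerate}
\end{para}

\begin{para}\label{para:gdim}
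Let $\theta\colon R\to S$ be a local homomorphism and $X$ a homologically finite
$S$-complex with $\HH(X)\ne0$. The invariant $\gdim_\theta(X)$ is defined in
\cite[(3.3)]{ISW}, and $\gdim(\theta)=\gdim_\theta(S)$. It is unchanged by completion
\cite[(3.4.1)]{ISW}. Its finiteness is unchanged when $X$ is replaced by $X\lotimes_SP$,
for $P$ homologically finite of finite projective dimension \cite[(5.1)]{ISW}.

Suppose that $R$ has a dualizing complex $D$. By \cite[(3.6)]{ISW}, the number
$\gdim_\theta(X)$ is finite if and only if $\theta^*D\lotimes_SX$ has bounded homology and
the natural morphism
\[
X\longrightarrow\rhom_S(\theta^*D,\theta^*D\lotimes_SX)
\]
is an isomorphism. In particular, $\gdim(\theta)$ is finite if and only if $\theta^*D$ is
semidualizing.
\end{para}

In the next lemma, the equivalence of (a), (b), and (d) is contained in
\cite[(5.1), (6.5)]{ISW} and \cite[(7.8)]{AF}. Condition (c) is the one studied in
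\cite{FM} and \cite{Di}.

\begin{lem}\label{lem:stable}
Let $\theta$ be a local endomorphism of a complete local ring $R$ with dualizing complex
$D$. The following conditions are equivalent.
\begin{enumerate}[{\quad\rm(a)}]
\item $\gdim(\theta)$ is finite.
\item $\gdim_\theta(P)$ is finite for some homologically finite $P$ of finite projective
dimension.
\item For some homologically finite $X$, both $X$ and $\theta^*X$ have finite injective
dimension.
\item $\theta^*D\simeq D$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $D'=\theta^*D$; it has the same Poincar\'e series as $D$. The implications
(d)$\implies$(a)$\iff$(b) follow from \ref{para:gdim}. For (d)$\implies$(c), take $X=D$.

``(a)$\implies$(d)''. The complex $D'$ is semidualizing. By \ref{para:sd}(1) its Bass
series is a power of $t$, so it is dualizing. Since $\inf D'=0$, one has $D'\simeq D$.

``(c)$\implies$(d)''. Write $X\simeq D\lotimes_RP$ as in \ref{para:sd}(3), and set
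$P'=\theta^*P$. The complex $\theta^*X\simeq D'\lotimes_RP'$ has bounded homology, hence so
does $D'$, by the amplitude inequality \cite[(2.9)]{ISW}. The isomorphism
\[
\rhom_R(k,D'\lotimes_RP')\simeq\rhom_R(k,D')\otimes_k(k\lotimes_RP')
\]
shows that $D'$ has finite injective dimension. Therefore $D'\simeq D\lotimes_RP''$ with
$P''$ homologically finite. Comparison of Poincar\'e series gives $P''\simeq R$.
\end{proof}

\begin{para}\label{para:ega}
Let $(B_j,\mathfrak b_j)_{j\geq1}$ be an inverse system of Artinian local rings in which
each map $B_{j+1}\to B_j$ is surjective with kernel $(\mathfrak b_{j+1})^j$. Then
$B=\varprojlim B_j$ is a complete Noetherian local ring, and its maximal ideal
$\mathfrak b$ satisfies $B/\mathfrak b^j=B_j$; see
\cite[Chap.~0, (7.2.7), (7.2.8)]{EGA}.
\end{para}

\section{The limit ring of an endomorphism}\label{sec:limit}

In this section $\vf$ is a local endomorphism of a local ring $(R,\m,k)$.

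\begin{defn}
Let $R_\infty$ be the direct limit of $R\xrightarrow{\vf}R\xrightarrow{\vf}\cdots$, with
structure maps $\lambda_s\colon R\to R_\infty$ for $s\geq0$, so that
$\lambda_{s+1}\vf=\lambda_s$. It is a local ring, in general not Noetherian, with maximal
ideal $\m_\infty=\bigcup_s\lambda_s(\m)$. The \emph{limit ring} of $\vf$ is
\[
A=\varprojlim_j R_\infty/\m_\infty^j .
\]
We write $\pi\colon R\to A$ for the map induced by $\lambda_0$. The rule
$\lambda_s(x)\mapsto\lambda_s(\vf(x))$ is an automorphism of $R_\infty$, with inverse
$\lambda_s(x)\mapsto\lambda_{s+1}(x)$. It induces an automorphism $\alpha$ of $A$ with
$\alpha\pi=\pi\vf$.
\end{defn}

The ring $R_\infty/\m_\infty^j$ is the direct limit of $R/\m^j$ along $\vf$. Hence $A$ does
not change when $R$ is replaced by its completion.

\begin{lem}\label{lem:limit}
The ring $A$ is a complete Noetherian local ring, with maximal ideal $\n=\pi(\m)A$ and
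$\edim A=r(\vf)$. If $R$ is complete and $\vf$ induces a bijection on $k$, then $\pi$ is
surjective.
\end{lem}

\begin{proof}
Let $\ell$ be the residue field of $R_\infty$. Set $V_s=\ell\otimes_k\m/\m^2$, where $k$
acts on $\ell$ through $\lambda_s$. Then $\m_\infty/\m_\infty^2$ is the direct limit of the
finite dimensional spaces $V_s$. The rank of $V_s\to V_{s+n}$ equals
$\rank_k((\vf^n(\m)R+\m^2)/\m^2)$, whatever the value of $s$. So the image of each $V_s$ in
the direct limit has dimension $r(\vf)$. These images form an ascending chain whose union
is $\m_\infty/\m_\infty^2$, so each of them is the whole space.

It follows that the rings $R_\infty/\m_\infty^j$ are Artinian, and \ref{para:ega} applies.
It also follows that $\n/\n^2$ has dimension $r(\vf)$ and is spanned by $\pi(\m)$. If $\vf$
is bijective on $k$, then $\pi$ is bijective on residue fields. It is then surjective
modulo each power of $\n$, and on associated graded rings, hence surjective when $R$ is
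complete.
\end{proof}

\begin{ex}
If $\vf$ is the Frobenius map, then $A$ is the perfect closure of $k$. If $R$ is complete
and $\vf^2=\vf$, then $A\cong\vf(R)$. If $R=B[\![x]\!]$ with $B$ complete, and $\vf$ fixes
$B$ and sends $x$ to $x^2$, then $A\cong B$.
\end{ex}

\begin{para}\label{para:cata}
Fix a nonprincipal ultrafilter $\U$ on the positive integers, and write $M^\U$ for the
ultrapower of a ring or module $M$. On finite $R/\m^j$-modules, the functor $M\mapsto M^\U$
is exact and agrees with $(R/\m^j)^\U\otimes_{R/\m^j}M$. Thus $(R/\m^j)^\U$ is an Artinian
local ring, flat over $R/\m^j$, whose maximal ideal is generated by $\m$. By
\ref{para:ega}, the \emph{catapower}
\[
R^\natural=\varprojlim_j\,(R/\m^j)^\U
\]
is a complete Noetherian local ring; compare \cite[Chap.~8]{Sc}.

A sequence $(x_i)$ in $R$, defined for all large $i$, determines an element $[x_i]$ of
$R^\natural$. The diagonal map $\delta\colon R\to R^\natural$ is flat by the local
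criterion \cite[(22.3)]{Ma}, and its closed fibre is the field $k^\U$. A local homomorphism
$\theta$ induces termwise a local homomorphism $\theta^\natural$ of catapowers. When $R$ is
complete and $k$ is finite, $\delta$ is an isomorphism.
\end{para}

\begin{para}\label{para:iota}
Let $(e_i)$ be a sequence of positive integers tending to infinity. \emph{Except in
Section~\ref{sec:test}, we take $e_i=i!$.} The maps
\[
R\longrightarrow R^\natural,\qquad x\longmapsto[\vf^{e_i-s}(x)],
\]
for $s\geq0$, are local homomorphisms compatible with the direct system. They define a
local homomorphism $R_\infty\to R^\natural$, and therefore one
\[
\iota\colon A\longrightarrow R^\natural,\qquad\text{with}\quad
\iota\pi(x)=[\vf^{e_i}(x)].
\]
\end{para}

\begin{lem}\label{lem:iota}
One has $\vf^\natural\delta=\delta\vf$ and $\vf^\natural\iota=\iota\alpha$. The composition
$\pi^\natural\iota\colon A\to A^\natural$ is flat.
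\end{lem}

\begin{proof}
The first equality is clear. Identities between local homomorphisms out of $A$ can be
checked on the elements $a=\lambda_s(x)$, which are dense. Both $\vf^\natural\iota(a)$ and
$\iota\alpha(a)$ are equal to $[\vf^{e_i-s+1}(x)]$. Moreover
$\lambda_0\vf^{e_i-s}=\lambda_s\vf^{e_i}$, so
\[
\pi^\natural\iota(a)=[\alpha^{e_i}(a)].
\]
Thus $\pi^\natural\iota$ is the flat diagonal map $A\to A^\natural$, followed by the
automorphism of $A^\natural$ that acts by $\alpha^{e_i}$ on the $i$th term.
\end{proof}

\section{Descent to the limit ring}\label{sec:descent}

We have no control over the homological dimensions of $\iota$. The next lemma shows that
the flatness of $\pi^\natural\iota$ is enough for descent.

\begin{lem}\label{lem:pure}
Let $A\xrightarrow{\iota}B\xrightarrow{\rho}A'$ be local homomorphisms such that
$\rho\iota$ is flat. Let $E$ be a complex of finite free $A$-modules with $E_q=0$ for
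$q\ll0$. If $B\otimes_AE$ is homologically finite, then so is $E$. If $B\otimes_AE$ is
semidualizing, then so is $E$.
\end{lem}

\begin{proof}
The composition
\[
\HH(E)\longrightarrow\HH(B\otimes_AE)\longrightarrow
\HH(A'\otimes_AE)\cong A'\otimes_A\HH(E)
\]
is injective, by faithful flatness. This proves the first assertion.

Assume that $B\otimes_AE$ is semidualizing, and set $T^q=\Ext^q_A(E,E)$. Extension of
scalars gives maps
\[
T^q\longrightarrow\Ext^q_B(B\otimes_AE,B\otimes_AE)\longrightarrow
\Ext^q_{A'}(A'\otimes_AE,A'\otimes_AE)\cong A'\otimes_AT^q .
\]
The isomorphism holds because $A'$ is flat and $E$ is now known to be homologically finite.
The composition is injective, so $T^q=0$ for $q\neq0$.

For $q=0$ the middle term is $B$. The homothety $A\to T^0$ is injective, since its
composition with $T^0\to B$ is the injective map $\iota$. An element $f$ of $T^0$ becomes
multiplication by some $b$ over $B$, hence multiplication by $\rho(b)$ over $A'$. The class
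of $f$ in $T^0/A$ therefore vanishes in $A'\otimes_A(T^0/A)$. By faithful flatness, $f$
lies in $A$.
\end{proof}

For the rest of this section $\vf$ is a local endomorphism of a complete local ring $R$,
and we keep the notation of Section~\ref{sec:limit}.

\begin{thm}\label{thm:descent}
Let $X$ be a homologically finite $R$-complex with $(\vf^n)^*X\simeq X$ for some $n\geq1$.
Then $\pi^*X$ is homologically finite over $A$, and
\[
\iota^*\pi^*X\simeq\delta^*X .
\]
If $X$ is semidualizing, then so is $\pi^*X$.
\end{thm}

\begin{proof}
Let $F$ be a minimal free resolution of $X$, with differentials given by matrices
$\partial_q$. For $i\geq n$ the integer $n$ divides $i!$, so $(\vf^{i!})^*X\simeq X$. By
\ref{para:minimal} there are invertible matrices $g_{i,q}$ over $R$ such that
\[
g_{i,q-1}\cdot\vf^{i!}(\partial_q)=\partial_q\cdot g_{i,q}\qquad\text{for all }q .
\]
Let $g_q=[g_{i,q}]$, formed entry by entry. This matrix over $R^\natural$ is invertible,
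with inverse $[g_{i,q}^{-1}]$. By \ref{para:iota}, the equalities above yield
\[
g_{q-1}\cdot\iota\pi(\partial_q)=\delta(\partial_q)\cdot g_q\qquad\text{for all }q .
\]
So the $g_q$ form an isomorphism of complexes $(\iota\pi)^*F\cong\delta^*F$.

Since $\delta$ is flat, $\delta^*X$ is homologically finite, and it is semidualizing if $X$
is. By Lemma~\ref{lem:iota}, Lemma~\ref{lem:pure} applies to
$A\to R^\natural\to A^\natural$ and $E=\pi^*F$. It gives the remaining assertions.
\end{proof}

The following result contains Theorem A.

\begin{thm}\label{thm:main}
Let $D$ be a dualizing complex for $R$. The following conditions are equivalent.
\begin{enumerate}[{\quad\rm(a)}]
\item $\gdim(\vf^n)$ is finite for some $n\geq1$.
\item $\gdim_{\vf^n}(P)$ is finite for some $n\geq1$ and some homologically finite $P$ of
finite projective dimension.
\item For some $n\geq1$ and some homologically finite $X$, both $X$ and $(\vf^n)^*X$ have
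finite injective dimension.
\item There is a semidualizing $A$-complex $E$ such that $\iota^*E$ is dualizing for
$R^\natural$.
\end{enumerate}
When they hold, one can take $E=\pi^*D$, and $\gdim(\pi)$ is finite.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:stable}, each of (a), (b), and (c) says that $(\vf^n)^*D\simeq D$ for
some $n\geq1$. Note also that $\delta^*D$ is dualizing for $R^\natural$, by
\ref{para:sd}(2).

``(a)$\implies$(d)''. By Theorem~\ref{thm:descent}, the complex $E=\pi^*D$ is semidualizing
and $\iota^*E\simeq\delta^*D$. In view of \ref{para:gdim}, this also proves the last
assertion.

``(d)$\implies$(a)''. After a shift, $\iota^*E\simeq\delta^*D$. The automorphism $\alpha$
permutes the isomorphism classes of semidualizing $A$-complexes with infimum $\inf E$.
These are finite in number, by \ref{para:sd}(4), so $(\alpha^n)^*E\simeq E$ for some
$n\geq1$. Lemma~\ref{lem:iota} now gives
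\[
\delta^*(\vf^n)^*D\simeq((\vf^\natural)^n)^*\delta^*D
\simeq((\vf^\natural)^n)^*\iota^*E
\simeq\iota^*(\alpha^n)^*E\simeq\delta^*D .
\]
Since $\delta$ is faithfully flat, $(\vf^n)^*D$ is homologically finite and semidualizing.
Thus $\gdim(\vf^n)$ is finite, by \ref{para:gdim}.
\end{proof}

The first example below shows that $E$ can be any semidualizing module. The second shows
that the passage to an iterate is necessary, which is not so for contracting maps.

\begin{ex}\label{ex:all}
Let $B$ be a complete Cohen--Macaulay local ring with canonical module $\omega$, and let
$E$ be a semidualizing $B$-module. Set $C=\Hom_B(E,\omega)$ and $R=B\ltimes C$. The
standard isomorphisms $\Hom_B(C,\omega)\cong E$ and $C\lotimes_BE\simeq\omega$ identify the
canonical module $\Hom_B(R,\omega)$ of $R$ with $R\lotimes_BE$.

Let $\varepsilon$ be the composition $R\to B\to R$. It fixes $B$, so base change along
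$\varepsilon$ preserves $R\lotimes_BE$. Hence $\gdim(\varepsilon)$ is finite, the limit
ring is $B$, and $\pi^*D\simeq E$.
\end{ex}

\begin{ex}
Let $B_1=k[x,y]/(x,y)^2$, with canonical module $\omega_1$. In the preceding example take
$B=B_1\otimes_kB_1$ and $E=B_1\otimes_k\omega_1$, so that $C=\omega_1\otimes_kB_1$. Let
$\vf$ be the composition $R\to B\to B\to R$, where the middle map exchanges the factors.
Then $\vf^2=\varepsilon$ has finite G-dimension.

On the other hand, $\vf^*D\simeq R\lotimes_BC$ has $C\lotimes_BC$ as a direct summand over
$B$. This complex has unbounded homology, because the first syzygy of $\omega_1$ is a
nonzero $k$-vector space and $\omega_1$ is not free. So $\gdim(\vf)$ is infinite.
\end{ex}

\section{The non-Gorenstein locus}\label{sec:locus}

The next result is Theorem B.

\begin{thm}\label{thm:locus}
Let $\vf$ be a local endomorphism of a complete local ring $R$, with limit ring $A$. Assume
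that $\gdim(\vf^n)$ is finite for some $n\geq1$.
\begin{enumerate}[{\quad\rm(1)}]
\item One has $\mu^{\depth R+i}(R)\leq\mu^{\depth A+i}(A)$ for all $i$. In particular, if
$A$ is Gorenstein, then so is $R$.
\item If $\p$ is minimal among the primes for which $R_\p$ is not Gorenstein, then
$\height\p\leq\dim A<r(\vf)$.
\item If $R$ is a domain, its non-Gorenstein locus is $\{\m\}$, and $\vf$ induces a
bijection on $k$, then $\vf$ is an automorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Set $E=\pi^*D$. By Theorem~\ref{thm:main} it is semidualizing, and
$\iota^*E\simeq\delta^*D$ is dualizing.

(1) From \ref{para:minimal} and \ref{para:sd}(1) one gets
\[
I_A(t)=P^A_E(t)\,I^E_A(t)=t^{-\depth R}\,I_R(t)\,I^E_A(t).
\]
It follows that $I^E_A(t)$ has order $\depth A$. Its coefficients are nonnegative integers,
and this gives the inequalities. If $A$ is Gorenstein, they show that $I_R(t)$ is a
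polynomial.

(2) Let $\fP$ be any prime of $R^\natural$. Applying \ref{para:minimal} to the
localizations of $\delta$ and $\iota$, one sees that the complexes
\[
D_{\delta^{-1}(\fP)},\qquad(\delta^*D)_\fP,\qquad E_{\iota^{-1}(\fP)}
\]
have the same Poincar\'e series. By \ref{para:sd}(1), this has two consequences. First,
$R^\natural_\fP$ is Gorenstein if and only if $R_{\delta^{-1}(\fP)}$ is. Second, whether
$R^\natural_\fP$ is Gorenstein depends only on $\iota^{-1}(\fP)$.

Now choose $\fP$ minimal over $\delta(\p)R^\natural$. By flatness, it contracts to $\p$ and
$\height\fP=\height\p$. A prime properly contained in $\fP$ contracts to a prime properly
contained in $\p$. The first consequence then shows that $\fP$ is minimal in the
non-Gorenstein locus of $R^\natural$.

Set $\q=\iota^{-1}(\fP)$. By the second consequence, no prime properly contained in $\fP$
lies over $\q$. So the closed fibre of $A_\q\to R^\natural_\fP$ has dimension zero, and
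\cite[(15.1)]{Ma} yields
\[
\height\p=\height\fP\leq\height\q\leq\dim A .
\]
Finally, $R$ is not Gorenstein, so $A$ is not regular, by (1). Thus
$\dim A<\edim A=r(\vf)$.

(3) By Lemma~\ref{lem:limit} the map $\pi$ is surjective, and (2) gives
$\dim R\leq\dim A$. Since $R$ is a domain, $\pi$ is bijective. Therefore
$\vf=\pi^{-1}\alpha\pi$ is an automorphism.
\end{proof}

The bound $\height\p\leq\dim A$ is attained by $x\mapsto x^2$ on $B[\![x]\!]$, when the
non-Gorenstein locus of the complete local ring $B$ is its closed point.

\begin{cor}
Let $\vf$ be a local endomorphism of a local ring $R$ whose limit ring is Gorenstein; this
holds if $r(\vf)\leq1$. Then $R$ is Gorenstein if and only if $\gdim(\vf^n)$ is finite for
some $n\geq1$.
\end{cor}

\begin{proof}
A local ring of embedding dimension at most one is Gorenstein. Every local homomorphism
with Gorenstein source has finite G-dimension \cite[(6.1)]{ISW}. For the converse, complete
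$R$ and apply Theorem~\ref{thm:locus}(1).
\end{proof}

\section{Arbitrary test modules}\label{sec:test}

For a local ring $B$, let $\curv B=\limsup_i\beta_i^{1/i}$, where the $\beta_i$ are the
Betti numbers of its residue field. If $B$ is a complete intersection, these grow at most
polynomially, so $\curv B\leq1$; see \cite{Av}. The following result contains Theorem C.
For contracting maps and $X=R$, compare \cite[Theorem~A]{NS1}.

\begin{thm}\label{thm:test}
Let $\vf$ be a local endomorphism of a local ring $R$, with limit ring $A$. Let $X$ be a
homologically finite complex such that $\gdim_{\vf^n}(X)$ is finite for infinitely many
$n$. Then
\[
\limsup_i\,\mu^i(R)^{1/i}\leq\curv A .
\]
If $A$ is a complete intersection, then $R$ is Gorenstein.
\end{thm}

\begin{proof}
We may assume that $R$ is complete. Let $F$ be a minimal free resolution of its dualizing
complex, and let $e_1<e_2<\cdots$ be exponents for which $\gdim_{\vf^{e_i}}(X)$ is finite.
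By \ref{para:gdim}, we may tensor $X$ with the Koszul complex on generators of $\m$. Its
homology is then nonzero of finite length, so we may further assume that $X$ is a bounded
complex of modules of finite length.

Set $F^{(i)}=(\vf^{e_i})^*F$ and $Z^{(i)}=F^{(i)}\otimes_RX$. By \ref{para:gdim}, the
number $s=\sup Z^{(i)}$ is finite and $X\simeq\Hom_R(F^{(i)},Z^{(i)})$. Therefore
\[
\HH_s(X)\cong\Hom_R\bigl(\HH_0(F^{(i)}),\HH_s(Z^{(i)})\bigr).
\]
This module is nonzero, since both arguments are nonzero finite modules and the second has
finite length. We obtain a bound that does not depend on $i$:
\[
\HH_q(Z^{(i)})=0\qquad\text{for all }q>\sup X .
\]

Form $\iota$ as in \ref{para:iota}, using the sequence $(e_i)$. The complex
\[
Z=(\iota\pi)^*F\otimes_{R^\natural}X^\U
\]
is the degreewise ultraproduct of the $Z^{(i)}$. Ultraproducts are exact, so $Z$ has
bounded homology. Its terms have finite length over $R^\natural$.

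Take a Cohen factorization $A\to A'\to R^\natural$ of $\iota$; the first map is flat with
regular closed fibre and the second is surjective \cite[(1.1)]{AFH}. As a complex of
$A'$-modules, $Z$ is the tensor product of $X^\U$ with the minimal complex
$A'\otimes_A\pi^*F$. Hence
\[
P^{A'}_Z(t)=t^{-\depth R}\,I_R(t)\,P^{A'}_{X^\U}(t).
\]
The last factor is nonzero. So, up to a shift, the Bass numbers of $R$ are bounded above by
the Betti numbers of $Z$ over $A'$.

Since $\HH(Z)$ has finite length, $Z$ is built from finitely many shifts of the residue
field of $A'$. That field has a finite free resolution over the regular ring $A'/\n A'$. By
flatness, the Betti numbers of $A'/\n A'$ over $A'$ are those of $A/\n$ over $A$. Thus
$P^{A'}_Z(t)$ is bounded coefficientwise by the product of $P^A_{A/\n}(t)$ with a Laurent
polynomial. This proves the inequality.

The main theorem of \cite{Bass} states that the Bass numbers of every non-Gorenstein local
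ring grow exponentially. When $A$ is a complete intersection, the inequality excludes such
growth, so $R$ is Gorenstein.
\end{proof}

\begin{ex}\label{ex:test}
Let $B=k[x,y]/(x,y)^2$, with canonical module $\omega$, and let $G$ be the Gorenstein ring
$B\ltimes\omega$. The ring $R=G\otimes_kB$ is not Gorenstein. Its endomorphism
$\vf(g\otimes b)=gb\otimes1$ is idempotent, with limit ring $G$.

Let $M$ be the ring $B$, viewed as an $R$-module through $g\otimes b\mapsto\bar gb$, where
$\bar g$ is the image of $g$ in $B$. Restriction along $\vf$ does not change $M$. The
canonical module of $R$ is $D=G\otimes_k\omega$, which is extended from the flat subring
$1\otimes B$, and $M$ is free over that subring. Consequently
\[
D\lotimes_RM\simeq\omega\qquad\text{and}\qquad
\rhom_R(D,D\lotimes_RM)\simeq\rhom_B(\omega,\omega)\simeq M,
\]
compatibly with the natural map. By \ref{para:gdim}, $\gdim_{\vf^n}(M)$ is finite for every
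$n$. Thus the last assertion of Theorem~\ref{thm:test} fails for Gorenstein limit rings. In
view of Theorem~\ref{thm:locus}(1), the example also shows that the hypothesis on $P$ in
Theorem~\ref{thm:main}(b) cannot be dropped.
\end{ex}

\end{document}
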